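\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}\newcommand{\HH}{\mathcal H}\newcommand{\A}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Soliton resolution for an analytic oscillator\\ coupled to the Klein--Gordon field}
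\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-dimensional Klein--Gordon field coupled to a $\mathbf U(1)$-invariant oscillator at one point. For polynomial oscillators, Komech and Komech proved that finite energy solutions are locally attracted to the set of solitary waves. They left open whether a solution can drift along this set, and whether the oscillator has to be polynomial.

We answer both questions. For every nonlinear real-analytic oscillator satisfying the usual energy bound, and for sums of real powers, each solution is the sum of \emph{one} bound state, a free wave, and a remainder which tends to zero in $\dot H^1\cap L^\infty$ and in local energy. The bound state is a solitary wave, except for special algebraic oscillators, which may have finitely many periodic breathers. At nonresonant solitary waves the remainder tends to zero in the global energy norm. We show that breathers do occur, and that convergence in the global energy norm can fail even for a polynomial oscillator.
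\end{abstract}

\section{Introduction}

A Hamiltonian wave equation can relax to a stationary regime by radiating its excess energy to infinity. The soliton resolution conjecture describes the expected outcome: a solitary wave, a free wave, and nothing else. A basic model for this question is
\begin{equation}\label{KG}
\ddot\psi=\psi''-m^2\psi+\delta(x)F(\psi(0,t)),\qquad F(\psi)=\alpha(|\psi|^2)\psi,\qquad x\in\R,
\end{equation}
with $m>0$, complex $\psi$, and real $\alpha$. Komech and Komech \cite{KK07} proved that, for a nonconstant polynomial $\alpha$ with negative leading coefficient, each finite energy solution approaches the \emph{set} of solitary waves $\phi(x)e^{-i\omega t}$ in local energy seminorms. Two questions are raised in \cite{KK07} and again in \cite{KK08}. Can a solution wander along this set forever? Can the polynomial assumption be removed?

We show that there is no wandering, and we determine the attractor for all real-analytic $\alpha$ obeying the energy bound of \cite{KK07}. Every solution has the asymptotics
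\begin{equation}\label{res}
\Psi(t)=e^{i\theta(t)}\Phi(\tau(t))+W_0(t)\Psi_++R(t),\qquad t\to+\infty .
\end{equation}
Here $\Psi=(\psi,\dot\psi)$, $\Phi$ is one bound state, $W_0$ is the free group, and the spatial spectrum of $R(t)$ shrinks to the origin. In particular, the field component of $R(t)$ tends to zero uniformly on the whole line.

The strongest statement one could hope for is \eqref{res} with a solitary wave $\Phi$ and with $R(t)\to0$ in the energy norm, for every nonlinear oscillator. Both parts of this statement are false. There are analytic oscillators with periodic breathers, and there is a polynomial oscillator for which $R(t)$ need not vanish in $L^2$. On the other hand, for polynomial $\alpha$ we prove the strong statement whenever $\Phi$ avoids a countable set of orbits.

\begin{remark}
Some questions remain. We give no rate of convergence, and do not claim that the phase is $-\omega t+\mathrm{const}$. We do not decide convergence in the energy norm at each of the excluded orbits. For oscillators that are merely $C^1$, we obtain attraction only outside a set of times of density zero.
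\end{remark}

The closest earlier work is the following.
\begin{enumerate}
\item The reduction to limit trajectories with time spectrum in $[-m,m]$, and the use of the Titchmarsh theorem, come from \cite{KK07}. This method was extended to several oscillators \cite{KK10}, to mean field interaction \cite{KK09}, and to three dimensions \cite{Kop}; see the survey \cite{KoKo}. These papers treat polynomial nonlinearities and prove local attraction to a set. Comech \cite{Com} proved a rigidity theorem for solutions with compact time spectrum which also covers certain algebraic nonlinearities.
\item Multifrequency solutions are known for several oscillators and for mean field interaction \cite{KK08,KK09,KK10}. Our breathers need only one oscillator.
\item The spectral and orbital stability of the solitary waves of \eqref{KG} was studied by Comech and Kopylova \cite{CK}. The stability threshold in Lemma~\ref{lin} is theirs; we derive the spectral facts we need in Appendix~\ref{appA}. Damping of an internal mode through its higher harmonics is the nonlinear Fermi golden rule of \cite{Sig,SW}. Here its nondegeneracy is proved rather than assumed.
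\item Decompositions into a free wave and a weakly localized part are known for Schr\"odinger equations \cite{Tao,LS}. A counterexample to resolution with fixed profiles was recently announced for the quintic wave equation \cite{CHS}.
\end{enumerate}

Section~\ref{s2} contains the statements. In Section~\ref{s3} we separate the free wave, and in Section~\ref{s4} we classify the limit trajectories. Section~\ref{s5} contains the main estimate near a solitary wave, which is used in Section~\ref{s6} to exclude the drift. The counterexamples are in Section~\ref{s7}. The appendices treat solitary waves and well-posedness.

\section{Main results}\label{s2}

\subsection*{Model}
The phase space $\E=H^1(\R)\oplus L^2(\R)$ has the norm
$\norm X^2=\norm{X_1'}_2^2+m^2\norm{X_1}_2^2+\norm{X_2}_2^2$.
The energy and the charge are
\[
\HH(X)=\tfrac12\norm X^2+U(X_1(0)),\qquad Q(X)=\Im\!\int X_1\overline{X_2}\,dx,
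\]
where $U(\psi)=-\frac12\int_0^{|\psi|^2}\alpha(\rho)\,d\rho$.

\begin{assumption}\label{AA}
$\alpha\in C([0,\infty),\R)$, $F\in C^1(\R^2,\R^2)$, and $U(\psi)\ge-C_0-m_0|\psi|^2$ with $0\le m_0<m$.
\end{assumption}

\begin{assumption}\label{AB}
$\alpha$ is nonconstant and real-analytic on $(0,\infty)$, and $s\mapsto\alpha(e^s)$ extends holomorphically to some half-plane $\Re s<s_0$.
\end{assumption}

Assumption~\ref{AB} holds for every nonconstant $\alpha$ that is real-analytic on $[0,\infty)$, and for nonconstant finite sums $\sum c_j\rho^{p_j}$ with real $p_j\ge0$.

\subsection*{Global well-posedness}
Assumption~\ref{AA} is in force throughout. For each $\Psi(0)\in\E$ there is then a unique solution $\Psi\in C(\R,\E)$. It is bounded in $\E$, conserves $\HH$ and $Q$, and depends continuously on $\Psi(0)$ (Appendix~\ref{appB}). We call $\gamma(t)=\psi(0,t)$ its \emph{trace}, and put $f=F(\gamma)$. By time reversal, it is enough to discuss $t\to+\infty$.

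\subsection*{Bound states and the main theorem}
Set
\[
\kappa(\omega)=\sqrt{(m^2-\omega^2)_+},\qquad k(\omega)=\sqrt{(\omega^2-m^2)_+},\qquad K(\omega)=2\kappa(\omega)-2i\,k(\omega)\sgn\omega .
\]

\begin{definition}
A \emph{bound state} is a solution $\Phi=(\beta,\dot\beta)$ of \eqref{KG} given by a finite sum
\[
\beta(x,t)=\sum_jc_je^{-\kappa(\omega_j)|x|}e^{-i\omega_jt},\qquad c_j\ne0,
\]
with distinct $\omega_j\in(-m,m)$. It is a \emph{solitary wave} if there is at most one term, and a \emph{breather} otherwise.
\end{definition}

Up to a phase, a nonzero solitary wave is determined by the pair $(\rho,\omega)$, where $\rho=|c|^2>0$ and $\alpha(\rho)=2\kappa(\omega)$. We write $\mathbf S\subset\E$ for the set of states of all solitary waves, including zero.

\begin{definition}
A bounded family $R(t)$ in $\E$ is \emph{slow} if, for each $\delta>0$, its part with spatial frequencies $|\xi|>\delta$ tends to zero in $\E$.
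\end{definition}

A slow family tends to zero in the local energy seminorms. Moreover, $\norm{R_1'}_2\to0$, and $\norm{R_1}_q\to0$ for $2<q\le\infty$.

\begin{theorem}[Main Theorem]\label{main}
Let Assumptions~\ref{AA} and \ref{AB} hold.
\begin{enumerate}
\item For every finite energy solution there are a bound state $\Phi$, a state $\Psi_+\in\E$, and real functions $\theta(t),\tau(t)$ such that \eqref{res} holds with slow $R(t)$.
\item There are no breathers unless $\alpha$ is algebraic and $\lim_{\rho\to+\infty}\alpha(\rho)\in(0,2m)$. In that case there are at most finitely many, up to phase rotations and time shifts. Each is periodic, and is real up to a constant factor.
\end{enumerate}
\end{theorem}

Thus, if $\alpha$ is unbounded or transcendental, every solution converges locally to the $\mathbf U(1)$-orbit of a single solitary wave.

To state the result in the energy norm we need the linearization at $(\rho,\omega)$. Put $b=\rho\alpha'(\rho)$, $a=2\kappa(\omega)+b$, and
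\begin{equation}\label{Delta}
\Delta(\xi)=\big(K(\omega+\xi)-a\big)\big(\overline K(\omega-\xi)-a\big)-b^2,\qquad\xi\in\R .
\end{equation}
We call $\alpha$ \emph{exceptional} if it is algebraic and tends to $2\kappa(\omega_\infty)$ at $+\infty$ for some $\omega_\infty\in(0,m]$. The wave $(\rho,\omega)$ is \emph{nondegenerate} if
\[
\omega\ne0,\qquad b\ne0,\qquad b\ne2\kappa(\omega)\omega^2/m^2,
\]
and, for exceptional $\alpha$, the ratio $\omega/\omega_\infty$ is irrational.

\begin{lemma}\label{lin}
Let Assumption~\ref{AB} hold, and let $(\rho,\omega)$ be nondegenerate.
\begin{enumerate}
\item The real zeros of $\Delta$ are a zero of order two at $0$, and at most one pair $\pm\lambda$. For such a pair, $0<\lambda\le m-|\omega|$.
\item Along the branch of solitary waves, $\frac{d}{d\rho}(\HH\pm mQ)\ne0$.
\end{enumerate}
\end{lemma}

If there is no such pair, we set $\lambda=0$. A threshold $\nu\in\{m,-m\}$ is \emph{nonresonant} if $\nu\notin\omega+\lambda\Z$.

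\begin{lemma}\label{generic}
Under Assumption~\ref{AB}, all but countably many solitary orbits are nondegenerate and have a nonresonant threshold. If $\alpha$ is a polynomial, all but countably many have two nonresonant thresholds.
\end{lemma}

Both lemmas are proved in Appendix~\ref{appA}.

\begin{theorem}[Energy norm]\label{energy}
In Theorem~\ref{main}, $\norm{R(t)}\to0$ if $\Phi$ is a nondegenerate solitary wave with two nonresonant thresholds, or if $\Phi=0$ and $\alpha(0)\notin[0,2m]$.
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
\begin{enumerate}
\item There is a strictly decreasing $\alpha$, real-analytic on $[0,\infty)$ and satisfying Assumption~\ref{AA}, for which \eqref{KG} has a breather.
\item For $U(\psi)=-\frac14|\psi|^4+\frac1{6m}|\psi|^6$ there is a finite energy solution with $\norm{R(t)}\not\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Nonanalytic case]\label{density}
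Let Assumption~\ref{AA} hold, and suppose that $\alpha$ is not algebraic on any interval. Then, for every solution and every $\varepsilon>0$, the set of $t>0$ at which $\Psi(t)$ is farther than $\varepsilon$ from $\mathbf S$, in a metric of local energy convergence, has density zero.
\end{theorem}

\subsection*{Strategy of the proof}
On a limit trajectory, both $|\gamma|^2$ and $|\gamma|^2\alpha(|\gamma|^2)$ are entire functions of exponential type. If they are not constant, an auxiliary polynomial, as in transcendence theory, shows that they are algebraically dependent. Their behavior for large imaginary time then determines the trajectory.

Drift along $\mathbf S$ would require an exchange of energy and charge with slow waves, whose time frequencies are near $\pm m$. The quantity $\HH+\nu Q$ does not see the slow waves at frequency $-\nu$, so we only have to control one threshold. Near a generic solitary wave, at least one threshold is not hit by the harmonics of the internal mode. We show that the slow waves at this threshold keep their mass, however long the solution stays near the solitary wave.

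\section{Separation of dispersive components}\label{s3}

We write $\hat g(\omega)=\int e^{i\omega t}g\,dt$, $\Spec g=\operatorname{supp}\hat g$, and $D=i\partial_t$. Let $\norm\phi_W$ be the $L^1$-norm of the convolution kernel of $\phi(D)$. The functions $\kappa$, $k/(1+\omega^2)$ and $K\chi$, with $\chi\in C_0^\infty$, have finite $W$-norm. In particular, $\kappa(D)$ and $k(D)$ are defined on bounded functions. Since $K$ has only square root singularities, scaling gives
\begin{equation}\label{wiener}
\norm{(K-K(\omega_0))\,\chi((\cdot-\omega_0)/\sigma)}_W\le C\sqrt\sigma,\qquad0<\sigma<1 .
\end{equation}

\subsection*{Equation for the trace}
\begin{lemma}\label{trace}
Let $\zeta\in C^\infty(\R,[0,1])$, with $\dot\zeta$ compactly supported. Then
\[
\norm{\zeta f-2\kappa(D)(\zeta\gamma)}_2+\norm{k(D)(\zeta\gamma)}_2\le C(1+\norm{\dot\zeta}_1+\norm{\ddot\zeta}_1)\sup_t\norm{\Psi(t)} .
\]
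\end{lemma}
\begin{proof}
By approximation, we may assume that $\zeta$ and $\Psi(0)$ have compact support. Then $w=\zeta\psi$ has compact support and solves
$\ddot w-w''+m^2w=\delta(x)\zeta f+h$, where $h=2\dot\zeta\dot\psi+\ddot\zeta\psi$. Take the Fourier transform in $t$ and pair with $e^{-\varkappa|x|}$, where $\varkappa$ is either of the roots $K/2$, $\overline K/2$ of $m^2-\omega^2$. This gives
\[
2\varkappa\,\widehat{\zeta\gamma}-\widehat{\zeta f}=\int e^{i\omega t}\Big(\int e^{-\varkappa|x|}h(x,t)\,dx\Big)dt .
\]
The inner integral has $L^2(d\omega)$-norm at most $C\norm{h(\cdot,t)}_2$. For $|\omega|>m$ this is the Plancherel theorem, since $|d\omega|\le|dk|$. For $|\omega|<m$ it follows from the Cauchy--Schwarz inequality, since $1/\kappa$ is integrable. Apply the Minkowski inequality in $t$, and add and subtract the identities for the two roots.
\end{proof}

If $\chi\in C_0^\infty$ equals one near $[-m,m]$, the lemma also bounds $(1-\chi(D))(\zeta\gamma)$ in $H^1$. Take $\zeta=1$. Then $\gamma$ is uniformly continuous, and $f-2\kappa(D)\gamma\in L^2$. Translates of $L^2$ functions tend weakly to zero, so we obtain the following form of a result of \cite{KK07}.

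\begin{corollary}\label{omega}
The set $\A$ of locally uniform limits of $\gamma(t_n+\cdot)$, $t_n\to\infty$, is nonempty, compact, connected, and invariant under shifts. Each $\gamma_\infty\in\A$ is bounded and satisfies
\begin{equation}\label{nonrad}
\Spec\gamma_\infty\subset[-m,m],\qquad F(\gamma_\infty)=2\kappa(D)\gamma_\infty .
\end{equation}
\end{corollary}

The traces of bound states are exactly the trigonometric polynomials which satisfy \eqref{nonrad} and have spectrum in $(-m,m)$.

\subsection*{The free wave}
For $\nu=\pm m$ put
\[
\mathcal L_\nu(X)=\tfrac12\norm X^2+\nu Q(X)=\tfrac12\norm{X_2-i\nu X_1}_2^2+\tfrac12\norm{X_1'}_2^2 .
\]

\begin{proposition}\label{free}
The weak limit $\Psi_+$ of $W_0(-t)\Psi(t)$ exists. The map $\Psi(0)\mapsto\Psi_+$ is continuous from the norm topology to the weak topology.

Suppose that $\gamma(t_n+\cdot)$ converges to a trigonometric polynomial. Then the limit is the trace of a bound state $\Phi$, and the sequence
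\[
R^n=\Psi(t_n)-W_0(t_n)\Psi_+-\Phi(0)
\]
is slow and even in $x$. The limits $\mm_\nu=\lim\norm{R^n_2-i\nu R^n_1}_2$ exist, and
\begin{equation}\label{balance}
(\HH+\nu Q)(\Phi)+\tfrac12\mm_\nu^2=\ell_\nu:=(\HH+\nu Q)(\Psi(0))-\mathcal L_\nu(\Psi_+).
\end{equation}
\end{proposition}
\begin{proof}
Let $\omega_\xi=\sqrt{\xi^2+m^2}$, and let $y_\pm=\mathcal F\dot\psi\mp i\omega_\xi\mathcal F\psi$, where $\mathcal F$ is the Fourier transform in $x$. The $L^2$-norm of $(y_+,y_-)$ is a constant multiple of $\norm\Psi$, and
\begin{equation}\label{y}
\dot y_\pm=\mp i\omega_\xi y_\pm+f .
\end{equation}
Write $f=f_1+g$, with $f_1=2\kappa(D)\gamma$ and $g\in L^2$. For $|\xi|>\delta$, set $q_\pm=[i(\pm\omega_\xi-D)]^{-1}f_1$. As $\Spec f_1\subset[-m,m]$, this is the convolution of $f_1$ with a kernel bounded by $C_\delta\omega_\xi^{-1}\langle t\rangle^{-2}$. Hence $q_\pm(\cdot,t)$ stays in a compact subset of $L^2(|\xi|>\delta)$. Also,
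\[
\partial_t\big[e^{\pm i\omega_\xi t}(y_\pm-q_\pm)\big]=e^{\pm i\omega_\xi t}g .
\]
By the Plancherel theorem, the bracket converges in $L^2(|\xi|>\delta)$. Since $e^{\pm i\omega_\xi t}q_\pm\rightharpoonup0$ and $y_\pm$ is bounded in $L^2$, the limit $\Psi_+$ exists. For $\xi\ne0$ it corresponds to the distributions $y_\pm(\xi,0)+\widehat{f1_{t>0}}(\pm\omega_\xi)$. This formula and the uniform bound give the continuity. It also shows that $V(t)=\Psi(t)-W_0(t)\Psi_+$ is even. On $|\xi|>\delta$, the state $V(t)$ corresponds to $q_\pm(\cdot,t)+o(1)$.

If $\gamma(t_n+\cdot)\to\sum c_je^{-i\omega_jt}$, then
\[
q_\pm(\xi,t_n)\to\sum_j\frac{2\kappa(\omega_j)c_j}{i(\pm\omega_\xi-\omega_j)}\qquad\text{in }L^2(|\xi|>\delta).
\]
The right side corresponds to the state at $t=0$ of $\beta=\sum_{|\omega_j|<m}c_je^{-\kappa(\omega_j)|x|-i\omega_jt}$. So $R^n$ is slow. Free waves decay in local energy \cite[Section 3]{KK07}, and therefore $\gamma(t_n)\to\beta(0,0)$. Applying this to $t_n+t$, we see that no $\omega_j$ equals $\pm m$.

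Finally, $W_0(t_n)\Psi_+\rightharpoonup0$ and $R^n$ is slow. Hence $\Phi(0)$, $W_0(t_n)\Psi_+$ and $R^n$ are asymptotically orthogonal for $\mathcal L_\nu$, and the conservation laws give \eqref{balance}.
\end{proof}

\subsection*{Slow waves}
Define $\mathcal Sw(\xi)=\pi^{-1/2}\int w(x)\sin(\xi|x|)\,dx$ for $\xi>0$. This map is bounded on $L^2$, and is isometric on even functions. Fix $\nu=\pm m$, and put
\[
\omega(\xi)=\omega_\xi\sgn\nu,\qquad Z(\xi,t)=\mathcal S\dot\psi-i\omega(\xi)\mathcal S\psi,\qquad Z_\delta(t)=\norm{Z(\cdot,t)}_{L^2(0,\delta)} .
\]

\begin{lemma}\label{slow}
In the setting of Proposition~\ref{free},
\begin{equation}\label{mass}
\mm_\nu=\lim_{\delta\to0}\limsup_{n\to\infty}Z_\delta(t_n).
\end{equation}
If $\chi\in C_0^\infty$ equals one near $\nu$, then for small $\delta$ and all $t<t'$,
\begin{equation}\label{frozen}
|Z_\delta(t')-Z_\delta(t)|\le C\sqrt\delta\,\norm{\chi(D)(1_{[t,t']}\gamma)}_2 .
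\end{equation}
\end{lemma}
\begin{proof}
If $w$ has no spatial frequencies in $(-\delta_0,\delta_0)$, then $w=W'$ with $\norm W_2\le\norm w_2/\delta_0$. Integration by parts gives $\norm{\mathcal Sw}_{L^2(0,\delta)}\le C\delta\delta_0^{-1}\norm w_2$. It follows that the contribution of $W_0(t_n)\Psi_++\Phi(0)$ to $Z_\delta(t_n)$ tends to zero with $\delta$, uniformly in $n$.

Up to an error tending to zero in $L^2$, the even function $w_n=R^n_2-i\nu R^n_1$ satisfies $\norm{w_n'}_2+\norm{w_n}_\infty\to0$. Another integration by parts gives $\norm{\mathcal Sw_n}_{L^2(\delta,\infty)}\to0$. Since $\omega(\xi)=\nu+O(\xi^2)$, this proves \eqref{mass}.

Equation \eqref{KG} yields $\partial_t(e^{i\omega(\xi)t}Z)=2\pi^{-1/2}\xi e^{i\omega(\xi)t}\gamma$. Integrate over $[t,t']$ and use $\xi^2d\xi\le C\delta\,|d\omega|$ to get \eqref{frozen}.
\end{proof}

\section{Nonlinear spectral analysis}\label{s4}

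\begin{proposition}\label{rigid}
Let Assumption~\ref{AB} hold. Every bounded solution of \eqref{nonrad} is either of the form $ce^{-i\omega t}$ or, up to a phase and a shift, one of finitely many real periodic trigonometric polynomials. The second case occurs only for exceptional $\alpha$, and then the top frequency is $\omega_\infty$.
\end{proposition}

For a bounded function $X\ne0$ with compact spectrum, put $\deg X=\max\Spec X$, and put $\deg0=-\infty$. We use three classical facts.
\begin{itemize}
\item (Paley--Wiener, Bernstein; \cite{Boas,Hor}.) $X$ is entire, and $|X(z)|\le\norm X_\infty e^{\deg X\,\Im z}$ for $\Im z\ge0$. No smaller exponent is possible with any constant.
\item (Titchmarsh; \cite[Theorem 4.3.3]{Hor}.) $\deg XY=\deg X+\deg Y$. So $\deg$ extends to quotients, and $\deg(X+Y)\le\max(\deg X,\deg Y)$.
\item (Ahlfors--Heins; \cite[Chapter 7]{Boas}.) If $X$ is real on $\R$, then $r^{-1}\log|X(re^{i\vartheta})|\to|\sin\vartheta|\deg X$ as $r\to\infty$, for almost every $\vartheta$.
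\end{itemize}

In this section, $\gamma\ne0$ denotes a bounded solution of \eqref{nonrad}, and $f=2\kappa(D)\gamma$. Put $\gamma^*(z)=\overline{\gamma(\bar z)}$, $\rho=\gamma\gamma^*$ and $g=f\gamma^*$. On $\R$ we have $g=G(\rho)$, where $G(x)=x\alpha(x)$. Let $[\omega_1,\omega_2]$ be the convex hull of $\Spec\gamma$. Then $\deg\rho=\omega_2-\omega_1$. As in \cite{KK07}, a constant $\rho$ forces $\omega_1=\omega_2$, and then $\gamma=ce^{-i\omega_1t}$ by boundedness. So we assume that $\rho$ is not constant.

\subsection*{Step 1: the nonlinearity is algebraic}
\begin{lemma}\label{tract}
For $c\in\R$ and $\varepsilon>0$, each component $\mathcal U$ of $\{z\in\C:|\rho(z)-c|<\varepsilon\}$ contains a zero of $\rho-c$.
\end{lemma}
\begin{proof}
Otherwise, let $u=\log(\varepsilon/|\rho-c|)$ in $\mathcal U$ and $u=0$ elsewhere. This function is nonnegative, subharmonic and nonconstant. By the Jensen formula its means over the circles $|z|=r$ are $O(r)$, so $u(z)=O(|z|)$ at infinity. By the Ahlfors--Heins theorem, $u$ is bounded on almost every ray. The Phragm\'en--Lindel\"of principle, applied in finitely many sectors of opening less than $\pi$, shows that $u$ is bounded. It is then constant, a contradiction.
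\end{proof}

We claim that there is $r$ such that
\begin{equation}\label{cover}
(\rho,g)(\R)\subset(\rho,g)(\{|z|\le r\}).
\end{equation}
Let $c\in\overline{\rho(\R)}$. Take a small $\varepsilon$, a component $\mathcal U$ which meets $\R$, and a zero $z_0\in\mathcal U$ of $\rho-c$. If $c>0$, the identity $g=G(\rho)$ holds throughout $\mathcal U$. If $c=0$, Assumption~\ref{AB} lets us continue it, as an identity between $g$ and a holomorphic function of $\log\rho$, along every path in $\mathcal U$ which avoids the zeros of $\rho$. On paths winding around $z_0$, the function $\log\rho$ takes all large negative real values. In both cases, the image under $(\rho,g)$ of a closed disc about $z_0$ contains $(x,G(x))$ for all $x\ge0$ near $c$. The compactness of $\overline{\rho(\R)}$ gives \eqref{cover}.

For large $n$, choose a nonzero polynomial $P_n$ of degree at most $n$ such that $X=P_n(\rho,g)$ vanishes at $0$ to order at least $n^2/2$. This is possible by counting coefficients. Since $\Spec X\subset[-2mn,2mn]$, the Schwarz lemma and \eqref{cover} give
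\[
\sup_{|z|\le r}|X|\le2^{-n^2/2}\sup_{|z|\le2r}|X|\le2^{-n^2/2}e^{4mnr}\sup_\R|X|\le2^{-n^2/2}e^{4mnr}\sup_{|z|\le r}|X| .
\]
So $X=0$. Therefore $\alpha$ is algebraic on an interval, and hence on $(0,\infty)$. Let $P(x,y)=\sum_{j\le J}x^jp_j(y)$, $p_J\ne0$, be its irreducible polynomial.

\subsection*{Step 2: the trace is real}
The meromorphic function $\mathsf a=f/\gamma$ equals $\alpha(\rho)$ on $\R$. It is nonconstant and real on $\R$, and $\deg\mathsf a\le0$. From $P(\rho,\mathsf a)=0$ we get $\deg p_J(\mathsf a)\le-\deg\rho<0$. Factoring $p_J$, we find $a_\infty\in\C$ with $\deg(\mathsf a-a_\infty)<0$.

We will use the following observation. Let $Y$ be bounded, with $\Spec Y\subset[-m,m]$. Then
\begin{equation}\label{top}
\deg\big((2\kappa(D)-a_\infty)Y\big)<\deg Y\quad\Longrightarrow\quad
\begin{cases}\deg Y\text{ is isolated in }\Spec Y,\\ 2\kappa(\deg Y)=a_\infty .\end{cases}
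\end{equation}
Indeed, $2\kappa-a_\infty$ is smooth and nonzero on $[-m,m]$ outside a finite set, so $\deg Y$ is isolated. By boundedness, the corresponding part of $Y$ is an exponential, and it is annihilated by $2\kappa(D)-a_\infty$.

Each nonzero linear combination $Y$ of $\gamma$ and $\gamma^*$ solves $2\kappa(D)Y=\mathsf aY$, so \eqref{top} applies to it. Taking $Y=\gamma$ and $Y=\gamma^*$, we get $\kappa(\omega_1)=\kappa(\omega_2)$. Thus $\omega_2=-\omega_1=:\omega_\infty>0$. Now choose $c$ so that $Y=\gamma^*-c\gamma$ has degree less than $\omega_\infty$. If $Y\ne0$, then its degree is $-\omega_\infty$. So $Y$ is an exponential and $\mathsf a$ is constant, which is false. Hence $\gamma^*=c\gamma$.

After a phase rotation and a shift, $\gamma$ is real. Moreover, for large $\Im z$,
\[
\gamma(z)=e^{s(z)},\qquad s(z)=s_\gamma-i\omega_\infty z+O(e^{-\varepsilon\Im z}),\qquad s_\gamma\in\R,\quad\varepsilon>0 .
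\]
We call such a $\gamma$ normalized.

\subsection*{Step 3: periodicity and finiteness}
By the Puiseux theorem, for large $\Re s$ the roots $y$ of $P(e^{2s},y)=0$ are finitely many functions $\varphi(e^{-s/d})$. Here $d$ is a positive integer and each $\varphi$ is meromorphic near $0$. For large $\Im z$, we have $\mathsf a(z)=\varphi(e^{-s(z)/d})$ with one of these $\varphi$, and $\varphi(0)=a_\infty$. Thus
\[
(2\kappa(D)-a_\infty)\gamma=H(s(z)),\qquad H(s)=e^s\big(\varphi(e^{-s/d})-a_\infty\big).
\]
The function $H$ has period $2\pi id$, and $|H'(s)|\le Ce^{(1-1/d)\Re s}$.

Let $\gamma_1,\gamma_2$ be normalized solutions with the same $\varphi$. Let $\tau\in\C$ satisfy $s_{\gamma_2}-i\omega_\infty\tau\in s_{\gamma_1}+2\pi id\,\Z$, and put $Y=\gamma_1-\gamma_2(\cdot+\tau)$. Then $\deg Y<\omega_\infty$. The bound on $H'$ gives, for large $\Im z$,
\[
|(2\kappa(D)-a_\infty)Y(z)|\le Ce^{-\omega_\infty\Im z/d}\,|Y(z)| .
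\]
By \eqref{top}, $Y$ is a multiple of $e^{i\omega_\infty t}$. If $\tau$ is real, then $Y$ is real, and so $Y=0$.

Taking $\gamma_1=\gamma_2$ and $\tau=2\pi d/\omega_\infty$, we see that $\gamma$ is periodic. Hence it is a trigonometric polynomial. It has a frequency $\omega\in(0,\omega_\infty)$. Otherwise $F(x)=a_\infty x+\mathrm{const}$ on an interval, and by analyticity and $F(0)=0$ the function $\alpha$ would be constant.

Now take any $\gamma_1,\gamma_2$ with the same $\varphi$, and take $\tau$ purely imaginary. Their Fourier coefficients at $\omega$ and $-\omega$ differ by the positive factors $e^{-i\omega\tau}$ and $e^{i\omega\tau}$. Since both functions are real, these factors are equal. So $\tau=0$ and $\gamma_1=\gamma_2$. Thus each $\varphi$ gives at most one normalized solution.

Finally, $\rho$ and $\mathsf a$ are rational functions of $e^{-i\omega_\infty z/d}$. They parametrize all but finitely many points of the irreducible curve $P=0$. At both poles of $\rho$, the value of $\mathsf a$ is $2\kappa(\omega_\infty)$. Hence $\alpha\to2\kappa(\omega_\infty)$ at $+\infty$. This proves Proposition~\ref{rigid}. Since $\omega_\infty<m$ for a breather, it also proves Theorem~\ref{main}(2).\qed

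\subsubsection*{Proof of Theorem~\ref{density}}
Suppose that the set in question has positive upper density. Averaging the point masses at the translates of the trace, we obtain a shift invariant probability measure on $\A$. It gives positive mass to the set of limits of translates along the bad times. By Proposition~\ref{free}, none of these limits is of the form $ce^{-i\omega t}$. So each of them has a nonconstant analytic $\rho$.

Hence there is an interval $I\subset(0,\infty)$ with rational ends such that the event $\rho([0,1])\supset I$ has positive probability. By the Birkhoff theorem, some element of $\A$ satisfies $\rho([j,j+1])\supset I$ for a set of integers $j$ of positive density.

Choose $P_n\ne0$ of degree at most $n$ such that $P_n(x,G(x))$ has at least $n^2/2$ zeros in $I$. The real zeros of $P_n(\rho,g)$ have density at least $cn^2$, with $c>0$ independent of $n$, while its exponential type is at most $2mn$. For large $n$, the Jensen formula gives $P_n(\rho,g)=0$. Thus $\alpha$ is algebraic on $I$, a contradiction.\qed

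\section{Radiation near a solitary wave}\label{s5}

Let Assumption~\ref{AB} hold, and fix a nondegenerate wave $(\rho_*,\omega_*)$. Let $\omega=\Omega(\rho)$ be the branch of solitary waves through it. The deviation of a function $\gamma$ from this branch is measured by
\[
\Xi=\dot\gamma+i\Omega(|\gamma|^2)\gamma .
\]

\begin{proposition}\label{key}
Let $\chi\in C_0^\infty$ be supported off $\omega_*+\lambda\Z$. For each $M$ there are $\varepsilon,C>0$ with the following property. If $\Spec\gamma\subset[-2m,2m]$, $\Xi\in L^2$, and
\[
\norm{|\gamma|^2-\rho_*}_\infty+\norm\Xi_\infty\le\varepsilon,\qquad
\norm{F(\gamma)-2\kappa(D)\gamma}_2+\norm{k(D)\gamma}_2\le M,
\]
then $\norm{\chi(D)\gamma}_2\le C$.
\end{proposition}

Suppose that this is false. Then there is a sequence of such functions with $\varepsilon\to0$ and $\norm{\chi(D)\gamma}_2\to\infty$. We omit the index, and all limits below refer to this sequence. Let $N$ be given by Lemma~\ref{FGR}; if $\lambda=0$, let $N=1$. Put
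\[
p=2N+2,\qquad\eta=1+\norm\Xi_p<\infty,\qquad e=F(\gamma)-K(D)\gamma .
\]
The functions $e$ are bounded in $L^2\cap L^\infty$.

For each $t$ we compare $\gamma$ with the exact solitary wave through $\gamma(t)$:
\[
\rho_t=|\gamma(t)|^2,\quad\omega_t=\Omega(\rho_t),\quad\Gamma(t,s)=\gamma(t)e^{-i\omega_ts},\quad\gamma(t+s)=\Gamma(t,s)(1+v(t,s)).
\]
Then $v$ is bounded, $v(t,0)=0$, and $\partial_sv(t,0)=\Xi(t)/\gamma(t)$. We have $\partial_t\log\gamma=-i\omega_t+\Xi/\gamma$ and $|\partial_t\omega_t|\le C|\Xi|$. Hence $|v(t,s)|\le C\langle s\rangle\big|\int_0^s|\Xi(t+s')|\,ds'\big|$, and
\begin{equation}\label{v}
\norm{v(\cdot,s)}_q\le C\langle s\rangle^2\norm\Xi_q,\qquad2\le q\le\infty .
\end{equation}
On functions of $(t,s)$, the operator $D$ acts in $s$. Thus
\begin{equation}\label{shift}
\phi(\omega_t+D)v=\frac{[\phi(D)\gamma](t+s)}{\Gamma(t,s)}-\phi(\omega_t).
\end{equation}
For each $t$, the function $v$ solves a system with constant coefficients:
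\begin{equation}\label{sys}
\begin{pmatrix}K(\omega_t+D)-a_t&-b_t\\-b_t&\overline K(\omega_t-D)-a_t\end{pmatrix}\binom v{\bar v}=\binom w{\bar w},\qquad w=\mathcal N_t(v)-\frac{e(t+s)}\Gamma .
\end{equation}
Here $\mathcal N_t(v)=O(|v|^2)$ is $\alpha(\rho_t|1+v|^2)(1+v)$ minus its affine part at $v=0$. The determinant $\Delta_t$ of the symbol is \eqref{Delta} for the wave $(\rho_t,\omega_t)$.

For $1\le l\le N+1$, we write $X=O_l$ if, for some $C$ and $r$,
\[
\norm{X(\cdot,s)}_{p/j}\le C\langle s\rangle^r\eta^j,\qquad j=0,1,\dots,l .
\]
We write $X=o_l$ if $\norm{X(\cdot,s)}_{p/l}\le o(1)\langle s\rangle^r\eta^l$. The following rules will be used without comment.
\begin{itemize}
\item By the H\"older inequality, orders add under multiplication, up to the order $N+1$.
\item Multipliers $\phi(t,D)$ whose symbols lie in a bounded subset of $C_0^\infty$ preserve both classes.
\item If $X=O_{l+1}$ and $\norm{X(\cdot,s)}_\infty\le o(1)\langle s\rangle^r$, then $X=o_l$. By \eqref{v}, this smallness holds for $v$ and for everything obtained from it by products and multipliers.
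\item $v=O_1$, and $e=O_{N+1}$.
\end{itemize}

\subsection*{Step 1: separation of harmonics}
Let $\Sigma_j=\{n\lambda:n\in\Z,\ |n|\le j\}$. We prove by induction on $l\le N+1$ that
\begin{equation}\label{ind}
\phi(D)\gamma=O_l\quad\text{for every }\phi\in C_0^\infty\text{ supported off }\omega_*+\Sigma_{l-1}.
\end{equation}
For $l=1$, this follows from \eqref{v} and \eqref{shift}. These formulas also show that each such $\phi(D)\gamma$ has finite $L^q$-norm for $q\ge2$.

Let $l\ge2$ and $\delta>0$. By the induction hypothesis, $v=v^{(1)}+\dots+v^{(l-1)}$, where $v^{(j)}=O_j$, and for $j\le l-2$ the spectrum of $v^{(j)}$ lies within $\delta$ of $\Sigma_j$. Expand $\mathcal N_t$ by the Taylor formula, with remainder $O(|v|^l)$. Each monomial has at least two factors. So it is either $O_l$, or has its spectrum within $l\delta$ of $\Sigma_{l-1}$. As $\delta$ is arbitrary, $w$ and $\bar w$ become $O_l$ after any smooth cutoff to frequencies outside $\Sigma_{l-1}$.

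It suffices to prove \eqref{ind} for $\phi$ supported near one point $\omega_*+\xi_0$, with $\xi_0\notin\Sigma_{l-1}$. By Lemma~\ref{lin}, $\Delta_t$ is bounded away from zero near $\xi_0$. If neither of $\omega_*\pm\xi_0$ is a threshold, the inverse of the symbol in \eqref{sys} is smooth near $\xi_0$, uniformly in $t$. Then \eqref{ind} follows from \eqref{shift} at $s=0$.

Suppose next that $\omega_*+\xi_0=\nu$ is a threshold. Then $\omega_*-\xi_0$ is not one, because $\omega_*\ne0$. Move the term $K(\omega_t+D)v$ in \eqref{sys} to the right side. The remaining symbol is smooth near $\xi_0$, and it is invertible there since $K(\nu)=0$. Let $\phi_\sigma=\phi_0((\cdot-\nu)/\sigma)$, where $\phi_0\in C_0^\infty(-1,1)$ equals one on $[-\frac12,\frac12]$. For small $\sigma$ we obtain
\begin{equation}\label{thr}
\phi_\sigma(\omega_t+D)\binom v{\bar v}=O_l+\frac1\Gamma\int T(t,s')\,[K(D)\phi_{2\sigma}(D)\gamma](t+s-s')\,ds',
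\end{equation}
where $|T(t,s')|\le C\sigma\langle\sigma s'\rangle^{-2}$ and $C$ does not depend on $\sigma$. Put $s=0$ and use \eqref{wiener}. For $q=p/j$, $0\le j\le l$, we get
\[
\norm{\phi_\sigma(D)\gamma}_q\le C_\sigma\eta^j+C\sqrt\sigma\,\norm{\phi_{2\sigma}(D)\gamma}_q .
\]
By the previous case, $(\phi_{2\sigma}-\phi_\sigma)(D)\gamma=O_l$. We fix a small $\sigma$ and absorb the last term. This gives $\phi_\sigma(D)\gamma=O_l$.

Now the whole right side of \eqref{thr} is $O_l$. Conjugating its second component proves \eqref{ind} near the point $\omega_*-\xi_0$. This settles the remaining case, and \eqref{ind} is proved.

For $l=N+1$, \eqref{ind} gives $\norm{\chi(D)\gamma}_2\le C\eta^{N+1}$. Therefore $\eta\to\infty$. In particular, a sequence that is bounded in $L^2\cap L^\infty$, such as $e$, is $o_l$ for every $l$.

\subsection*{Step 2: damping of the internal mode}
We claim that
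\begin{equation}\label{damp}
\phi(D)\gamma=o_1\quad\text{for every }\phi\in C_0^\infty\text{ supported off }\omega_* .
\end{equation}
If $\lambda=0$, this follows from \eqref{ind} with $l=2$. Let $\lambda>0$. For a small $\delta$ and $|j|\le N$, put
\[
\gamma_j=\phi_0\big((D-\omega_*-j\lambda)/\delta\big)\gamma .
\]
By \eqref{ind}, $\gamma_j=O_{|j|}$ for $j\ne0$, and a change of $\delta$ changes $\gamma_j$ only by $O_{N+1}$. Letting $\delta\to0$ in \eqref{wiener}, we deduce that
\begin{equation}\label{Kj}
K(D)\gamma_j=K(\omega_*+j\lambda)\gamma_j+o_{|j|},\qquad j\ne0 .
\end{equation}
If $|\omega_*+j\lambda|>m$, the bound on $k(D)\gamma$ shows that $\gamma_j$ is bounded in $L^2$. In this case $\gamma_j=o_{|j|}$.

For $j\ge1$ put $A_j=\gamma_j/\gamma$ and $B_j=\overline{\gamma_{-j}/\gamma}$. Fix $1\le l\le N$, and apply the cutoff which defines $\gamma_l$ to the equation $F(\gamma)=K(D)\gamma+e$. By \eqref{Kj}, the right side becomes $K(\omega_*+l\lambda)\gamma_l+o_l$.

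On the left side, write $v=\sum_{|j|\le N}v_j+O_{N+1}$, using cutoffs of width $\delta/(10N)$. Here $v_j$ has its spectrum near $j\lambda$, $v_0=O_1$, and $v_j=\gamma_j(t+s)/\Gamma+O_{N+1}$ for $j\ne0$. Expand $F(\gamma(t+s))/\Gamma$ in $v,\bar v$ up to degree $l$; the remainder is $o_l$. Give $v_j$ the index $j$, and $\bar v_j$ the index $-j$. The cutoff leaves the monomials of total index $l$ unchanged, and annihilates all others. A monomial of total index $l$ with a factor of index $\le0$ has order at least $l+1$, so it is $o_l$. At $s=0$, the remaining monomials add up to the coefficient of $z^l$ in
\[
\alpha(\rho_tAB)A,\qquad A=1+\sum_{j\ge1}A_jz^j,\quad B=1+\sum_{j\ge1}B_jz^j .
\]
With an error $o_l$, we may replace $\rho_t$ by $\rho_*$, and drop those $A_j,B_j$ whose frequencies lie outside $[-m,m]$. The harmonic $-l$ gives the same relation with $A$ and $B$ interchanged.

In the notation of Lemma~\ref{FGR}, we have shown that $E_l=o_l$ and $E_l'=o_l$ for $l\le N$. Taking $L^p$-norms in \eqref{null}, we get $\gamma_{\pm1}=o_1$. Together with \eqref{ind} for $l=2$, this proves \eqref{damp}.

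\subsection*{Step 3: frequencies near $\omega_*$}
Let $\phi$ be a real even cutoff, equal to one near $0$ and with small support. Put $u=\phi(D)v$. By \eqref{damp}, both $v-u$ and $D(v-u)$ are $o_1$. In particular, $u(t,0)=o_1$. The function $u$ solves \eqref{sys} with $w$ replaced by $\phi(D)w$, which is $o_1$.

Let $x_e$ and $x_o$ be the even and odd parts of $K(\omega_t+\xi)-K(\omega_t)$. Near $\xi=0$ they are real and smooth. Put $u_\pm=u\pm\bar u$. Subtracting and adding the two equations, we get
\begin{equation}\label{pm}
x_o(D)u_++x_e(D)u_-=o_1,\qquad(x_e(D)-2b_t)u_++x_o(D)u_-=o_1 .
\end{equation}
Apply $D$ to the second equation. The result is a system for $Du_+$ and $D^2u_-$ with the smooth symbol
\[
\begin{pmatrix}x_o/\xi&x_e/\xi^2\\x_e-2b_t&x_o/\xi\end{pmatrix}.
\]
Its determinant is $-\Delta_t(\xi)/\xi^2$, which is nonzero near $0$ by Lemma~\ref{lin}. Hence $Du_+=o_1$ and $D^2u_-=o_1$.

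The second equation in \eqref{pm}, taken at $s=0$, now gives $x_o'(0)Du_-(t,0)=o_1$. Since $x_o'(0)=2\kappa'(\omega_t)$ stays away from zero, $\partial_sv(t,0)=o_1$. This means that $\eta-1=\norm\Xi_p=o(\eta)$, which contradicts $\eta\to\infty$. Proposition~\ref{key} is proved.\qed

\subsection*{Localization in time}
We say that $\gamma$ is \emph{$\varepsilon$-close} to $(\rho_*,\omega_*)$ on an interval $I$ if for each $t\in I$ there is $c_t$ such that $|c_t|^2=\rho_*$ and $|\gamma(t+s)-c_te^{-i\omega_*s}|\le\varepsilon$ for $|s|\le1$.

\begin{corollary}\label{local}
Let $\gamma$ be the trace of a finite energy solution, and let $\nu$ be a nonresonant threshold for $(\rho_*,\omega_*)$. There are $\varepsilon,C>0$ and $\chi\in C_0^\infty$, equal to one near $\nu$, such that
\[
\norm{\chi(D)(1_I\gamma)}_2\le C
\]
for every compact interval $I$ on which $\gamma$ is $\varepsilon$-close to $(\rho_*,\omega_*)$.
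\end{corollary}
\begin{proof}
Let $I=[t_1,t_2]$. Take a partition of unity $\zeta_1+\zeta+\zeta_2=1$, with $\zeta=1$ on $I$ and with transitions of a fixed shape on $[t_1-1,t_1]$ and $[t_2,t_2+1]$. Put
\[
S_j(t)=c_{t_j}e^{-i\omega_*(t-t_j)},\qquad\tilde\gamma=\zeta_1S_1+\zeta\gamma+\zeta_2S_2 .
\]
Then $\tilde\gamma$ is $C\varepsilon$-close to $(\rho_*,\omega_*)$ on $\R$. Chaining the unit windows, we get $|\tilde\gamma(t+s)-c_te^{-i\omega_*s}|\le C\varepsilon\langle s\rangle$ for all $t,s$. Lemma~\ref{trace}, applied to our solution and to the two solitary waves, bounds $F(\tilde\gamma)-2\kappa(D)\tilde\gamma$ and $k(D)\tilde\gamma$ in $L^2$, independently of $I$ and $\varepsilon$.

Let $\chi_0\in C_0^\infty(-2m,2m)$ equal one near $[-m,m]$, and put $\gamma^\flat=\chi_0(D)\tilde\gamma$. Since $\norm{\tilde\gamma-\gamma^\flat}_2\le C$, the same bounds hold for $\gamma^\flat$. The function $\Xi$ associated with $\gamma^\flat$ decays rapidly at infinity, and $\norm{|\gamma^\flat|^2-\rho_*}_\infty+\norm\Xi_\infty\le C\varepsilon$. For small $\varepsilon$, Proposition~\ref{key} bounds $\chi(D)\gamma^\flat$ in $L^2$, where $\chi$ is supported near $\nu$. It remains to note that $\norm{\chi(D)(\zeta_jS_j)}_2\le C$, because $\chi$ vanishes near $\omega_*$.
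\end{proof}

\section{Absence of drift}\label{s6}

\subsubsection*{Conclusion of the proof of Theorem~\ref{main}}
By Propositions~\ref{free} and \ref{rigid}, $\A$ consists of traces of bound states. The traces of constant modulus form a closed set. The others lie on finitely many disjoint compact orbits of phase rotations and shifts. As $\A$ is connected, it either lies on one breather orbit or consists of traces of solitary waves.

Consider the second case, and suppose that $|\gamma(t)|^2$ has no limit. Each value between its lower and upper limits is then the parameter $\rho$ of a solitary wave. By Lemma~\ref{generic}, we can choose such a value $\rho_*$, strictly between the two limits, for which both waves $(\rho_*,\pm\omega_*)$ are nondegenerate and have a nonresonant threshold.

Fix a small $\varepsilon>0$. There are intervals $[t_n,t_n']$, with $t_n\to\infty$, on which $|\gamma|^2$ goes from $\rho_*-\varepsilon$ to $\rho_*+\varepsilon$ and stays between these values. For large $n$, at each point of $[t_n,t_n']$ the trace is $C\varepsilon$-close to one of the two waves. By continuity, it is the same wave on the whole interval. Passing to a subsequence, we may assume that this wave is $(\rho_*,\omega_*)$ for all $n$. We may also assume that the translates of $\gamma$ by $t_n$ and by $t_n'$ converge. The limits are the traces of waves $\Phi$ and $\Phi'$ on the branch $\Omega$, with $\rho=\rho_*-\varepsilon$ and $\rho=\rho_*+\varepsilon$.

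Let $\nu$ be a nonresonant threshold. By Corollary~\ref{local} and \eqref{frozen}, $|Z_\delta(t_n')-Z_\delta(t_n)|\le C\sqrt\delta$, uniformly in $n$. By \eqref{mass}, the two sequences have the same $\mm_\nu$. Then \eqref{balance} gives
\[
(\HH+\nu Q)(\Phi)=(\HH+\nu Q)(\Phi').
\]
For small $\varepsilon$ this contradicts Lemma~\ref{lin}(2).

Hence $|\gamma(t)|^2$ converges. Its limit determines at most two solitary orbits, and the connected set $\A$ lies on one of them.

In all cases, $\A$ lies on the compact orbit of the trace of one bound state $\Phi$. Choose $\theta(t)$ and $\tau(t)$ to minimize the distance from $\gamma(t+\cdot)$ to this orbit. By Proposition~\ref{free}, each sequence $t_n\to\infty$ has a subsequence along which the remainder in \eqref{res} is slow. So $R(t)$ is slow.\qed

\subsubsection*{Proof of Theorem~\ref{energy}}
We claim that for both thresholds $\nu$ there is $T$ such that $\norm{\chi(D)(1_{[T,t]}\gamma)}_2$ is bounded for $t>T$, where $\chi=1$ near $\nu$. In the first case, this is Corollary~\ref{local}. In the second case, $\gamma(t)\to0$ and $|2\kappa-\alpha(0)|\ge c>0$ on $\R$. For a cutoff $\zeta$ to $[T,t]$ with $T$ large, Lemma~\ref{trace} gives $c\norm{\zeta\gamma}_2\le C+\frac c2\norm{\zeta\gamma}_2$, and the claim follows.

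By \eqref{frozen}, $Z_\delta(t)\le Z_\delta(T)+C\sqrt\delta$, and the right side tends to zero with $\delta$. Thus $\mm_m=\mm_{-m}=0$ along every sequence to which Proposition~\ref{free} applies. Since also $\norm{R_1'}_2\to0$, we get $\norm{R(t)}\to0$.\qed

\section{Counterexamples}\label{s7}

\subsubsection*{Proof of Theorem~\ref{sharp}(1)}
Let $0<3\omega<m$, $\kappa_1=\kappa(\omega)$ and $\kappa_3=\kappa(3\omega)$. Consider
\[
\beta(x,t)=\tfrac74e^{-\kappa_1|x|}\cos\omega t+\tfrac14e^{-\kappa_3|x|}\cos3\omega t .
\]
With $h=\cos\omega t$, its trace is $\gamma=h+h^3$, and
$2\kappa(D)\gamma=2\kappa_3\gamma+\frac72(\kappa_1-\kappa_3)h$.
Hence $\beta$ solves \eqref{KG} for
\[
\alpha(\rho)=2\kappa_3+\frac{7(\kappa_1-\kappa_3)}{2(1+y)},\qquad\text{where }y(1+y)^2=\rho,\quad y\ge0 .
\]
This function is real-analytic and strictly decreasing on $[0,\infty)$. It tends to $2\kappa_3<2m$, so Assumption~\ref{AA} holds.\qed

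\subsubsection*{Proof of Theorem~\ref{sharp}(2)}
Here $\alpha=\rho-\rho^2/m$, and there are no breathers. For a nonzero solitary wave, $\kappa=\alpha/2\le\min(\rho/2,m/8)$. By \eqref{HQ},
\[
\HH-m|Q|=\frac{m\rho\kappa}{m+|\omega|}+U\le\frac{\rho\kappa}2+\frac{\rho\kappa^3}{2m^2}+U\le-\frac{\rho^3}{12m}+\frac{\rho^3}{64m}<0 .
\]
Suppose that $\norm{R(t)}\to0$ for all initial data. Let $\mathcal O\subset\E$ be the set of data for which $\Phi\ne0$. Both $\mathcal O$ and its complement are nonempty. We show that both are open, which is impossible since $\E$ is connected.

By \eqref{balance}, $\mathcal O=\{\min(\ell_m,\ell_{-m})<0\}$. The nonnegative forms $\mathcal L_\nu$ are weakly lower semicontinuous. So, by Proposition~\ref{free}, $\ell_\nu$ is upper semicontinuous in $\Psi(0)$. Hence $\mathcal O$ is open.

Now let $\Psi(0)\notin\mathcal O$, and let $h_T$ be the trace of $W_0(t-T)\Psi(T)$. By \eqref{h} and the embedding $\dot H^{1/4}\subset L^4$, applied at each threshold, the trace of a free wave is bounded in $L^4(\R)$ by its norm in $\E$. As $\Psi(T)-W_0(T)\Psi_+\to0$, it follows that $\norm{h_T}_{L^4(T,\infty)}\to0$. Fix a large $T$. Then this norm is small also for all nearby data.

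For these data $|F(\gamma)|\le C|\gamma|^3$. Since $|J_0(mt)|\le Ct^{-1/2}$, equation \eqref{volt} and the Hardy--Littlewood--Sobolev inequality give
\[
\norm\gamma_{L^4(T,T')}\le\norm{h_T}_{L^4(T,\infty)}+C\norm\gamma_{L^4(T,T')}^3 .
\]
By continuity in $T'$, $\gamma\in L^4(T,\infty)$. Therefore $\Phi=0$ for all nearby data, and the complement of $\mathcal O$ is open.\qed

\appendix
\section{Appendix: Solitary waves}\label{appA}

We write $\kappa=\kappa(\omega)=\alpha(\rho)/2$ and $\kappa_\pm=\kappa(\omega\pm\xi)$.

\subsubsection*{Proof of Lemma~\ref{lin}}
If exactly one of $\omega\pm\xi$ lies outside $[-m,m]$, then one factor in \eqref{Delta} is real and the other is not. Their product cannot equal $b^2>0$. If both lie outside, then $\Delta=(a\pm2ik_+)(a\pm2ik_-)-b^2$, with equal signs and $k_\pm>0$. This is real only for $a=0$, and then it is negative.

Let $|\xi|\le m-|\omega|$, and put $\sigma=(\kappa_++\kappa_-)/2$ and $d=(\kappa_--\kappa_+)/2$. By concavity, $\sigma$ is strictly decreasing in $|\xi|$, from $\kappa$ to $\sqrt{|\omega|(m-|\omega|)}$. The identities $\sigma d=\omega\xi$ and $\sigma^2+d^2+\xi^2=\kappa^2$ give $d^2=\omega^2(\kappa^2-\sigma^2)/(\sigma^2+\omega^2)$. Hence
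\[
\Delta=(2\sigma-a)^2-4d^2-b^2=4(\sigma-\kappa)(q(\sigma)-a),\qquad q(\sigma)=(\sigma+\kappa)\Big(1+\frac{\omega^2}{\sigma^2+\omega^2}\Big).
\]
From $\sigma^2+\omega^2\ge m|\omega|$ we get $\omega^2\kappa^2\le\sigma^2(\sigma^2+2\omega^2)$. Therefore
\[
(\sigma^2+\omega^2)^2q'(\sigma)=\sigma^4+\sigma^2\omega^2+2\omega^4-2\omega^2\sigma\kappa\ge\big(\sigma^2-|\omega|\sqrt{\sigma^2+2\omega^2}\big)^2\ge0 .
\]
So $q$ is strictly increasing, and there is at most one pair of nonzero roots. The factor $\sigma-\kappa$ has a double zero at $\xi=0$, and $q(\kappa)-a=2\kappa\omega^2/m^2-b\ne0$. This proves (1).

For a solitary wave,
\begin{equation}\label{HQ}
\HH=m^2\rho/\kappa+U,\qquad Q=\omega\rho/\kappa .
\end{equation}
Using $dU/d\rho=-\kappa$ and $\rho\,d\kappa/d\rho=b/2$, we find
\[
\frac{dQ}{d\rho}=\frac\omega\kappa\Big(1-\frac{bm^2}{2\kappa\omega^2}\Big),\qquad\frac{d\HH}{d\rho}=\omega\frac{dQ}{d\rho}.
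\]
Since $|\omega|<m$, this proves (2).\qed

\subsubsection*{Proof of Lemma~\ref{generic}}
Each level set of $\alpha$ is countable, and so is the zero set of $\alpha'$. The condition $b=2\kappa\omega^2/m^2$ reads $\rho\alpha'=\alpha(1-\alpha^2/4m^2)$. If it held for uncountably many solitary waves, it would hold for all $\rho>0$, with $0<\alpha<2m$ somewhere. This differential equation would then give $\alpha\to2m$ at $+\infty$, contrary to Assumption~\ref{AA}. If both thresholds are resonant, then $\omega/m$ is rational. The first statement follows.

Let $\alpha$ be a polynomial of degree $n\ge1$, and suppose that uncountably many waves have a resonant threshold. Then, for some $\nu$ and some integer $j\ge1$, the equation $\Delta((\nu-\omega)/j)=0$ holds identically for some branches of the algebraic functions $\omega(\rho)$, $\kappa_\pm(\rho)$. This equation is $xy=b(x+y)$, where $x,y$ are $2\kappa_\pm-\alpha$. Continue it to $\rho\to\infty$. There $b/\alpha\to n$, and the ratios $\kappa_\pm/\kappa$ tend to $\epsilon_1(1+1/j)$ and $\epsilon_2(1-1/j)$ in some order, with signs $\epsilon_1,\epsilon_2$. Hence
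\[
\frac1n=\frac1{\epsilon_1(1+1/j)-1}+\frac1{\epsilon_2(1-1/j)-1}.
\]
The right side is negative, zero, or equal to $2j(j-1)/(2j-1)$. None of these values lies in $(0,1]$, a contradiction.\qed

\subsection*{Harmonics of the internal mode}
Let $(\rho,\omega)$ be nondegenerate, with $\lambda>0$. Consider the polynomials
\[
A=1+\sum_{j\ge1,\ |\omega+j\lambda|\le m}A_jz^j,\qquad B=1+\sum_{j\ge1,\ |\omega-j\lambda|\le m}B_jz^j .
\]
With $A_0=B_0=1$, put $\tilde A=\sum2\kappa(\omega+j\lambda)A_jz^j$ and $\tilde B=\sum2\kappa(\omega-j\lambda)B_jz^j$. Let $E_l$ and $E_l'$ be the coefficients of $z^l$ in the Taylor series of $\alpha(\rho AB)A-\tilde A$ and $\alpha(\rho AB)B-\tilde B$.

\begin{lemma}\label{FGR}
There are $N\ge2m/\lambda$ and $C$ such that, for all complex $A_j,B_j$,
\begin{equation}\label{null}
|A_1|+|B_1|\le C\sum_{l=1}^N\big(|E_l|^{1/l}+|E_l'|^{1/l}\big).
\end{equation}
\end{lemma}
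\begin{proof}
Suppose that all $E_l,E_l'$ vanish, and that the polynomial degrees $j$ of $A$ and $j'$ of $B$ are not both zero. Then $\alpha(\rho AB)=\tilde A/A=\tilde B/B$ near $z=0$. So $\alpha$ is algebraic, and the pair $(\rho AB,\tilde A/A)$ parametrizes its curve. The only pole of $AB$ is $z=\infty$. Letting $z\to\infty$, we obtain
\[
\alpha(+\infty)=2\kappa(\omega+j\lambda)=2\kappa(\omega-j'\lambda).
\]
Thus $\alpha$ is exceptional, with $\omega+j\lambda=\omega_\infty$ and $\omega-j'\lambda=-\omega_\infty$. This gives $\omega/\omega_\infty=(j'-j)/(j'+j)$, contrary to nondegeneracy.

Hence the polynomials $E_l,E_l'$ have no common zero except the origin. They are homogeneous of degree $l$ when $A_j,B_j$ are given the weight $j$. By compactness, finitely many of them have no common zero on the set $\sum(|A_j|^{1/j}+|B_j|^{1/j})=1$. Homogeneity gives \eqref{null}.
\end{proof}

\section{Appendix: Global well-posedness}\label{appB}

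For $\alpha\in C^1$, well-posedness is proved in \cite[Appendix C]{KK07}. We explain why $F\in C^1$ is enough. By the change of variables $\xi\mapsto\pm\omega_\xi$, the trace $h$ of a free wave $W_0(t)X$ has its spectrum in $|\omega|\ge m$ and satisfies
\begin{equation}\label{h}
\int|\hat h(\omega)|^2\,|\omega|k(\omega)\,d\omega\le C\norm X^2 .
\end{equation}
In particular, $h\in H^1_{\rm loc}$. Let $h_T$ be the trace of $W_0(t-T)\Psi(T)$. The Duhamel formula reduces \eqref{KG} to
\begin{equation}\label{volt}
\gamma(t)=h_T(t)+\frac12\int_T^tJ_0(m(t-s))F(\gamma(s))\,ds .
\end{equation}
The contraction principle gives a unique local solution $\gamma\in H^1_{\rm loc}$, which depends continuously on $\Psi(T)$.

By \eqref{y} and the Plancherel theorem, the linear equation with the source $\delta(x)f(t)$ has a solution in $C(\R,\E)$ for each $f\in L^2_{\rm loc}$. This solution and its trace in $H^1_{\rm loc}$ depend continuously on $f$ and on the data. So the identities
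\[
\frac d{dt}\frac12\norm\Psi^2=\Re(\bar f\dot\gamma),\qquad\frac{dQ}{dt}=\Im(\gamma\bar f)
\]
extend to it from smooth $f$ and smooth data. For $f=F(\gamma)$ they express the conservation of $\HH$ and $Q$. Finally, $2m|\gamma|^2\le\norm\Psi^2$ and Assumption~\ref{AA} give $(1-m_0/m)\norm\Psi^2\le2(\HH+C_0)$. Hence the solution is global and bounded.

\end{document}
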